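\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Or}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Gt}{\mathrm{G_2}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\Mpara}{\mathcal M_{\|}}
\newcommand{\U}{\mathcal U}
\newcommand{\witi}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Topological invariance of holonomy for Ricci-flat metrics}
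\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider closed Riemannian manifolds whose universal covering carries a parallel spinor. Their holonomy group is known to be constant in smooth Ricci-flat families, and we ask whether the family is needed. We show that the restricted holonomy group depends only on the homeomorphism type. So does the full holonomy group, if the universal covering has no Calabi--Yau factor of complex dimension at least $3$ and at most one $\Gt$-factor with $b_3=1$. Calabi--Yau factors are a true exception: in every dimension $n\ge 11$ some closed manifold carries two such metrics with non-conjugate holonomy groups.
\end{abstract}

\maketitle

\section{Overview of the results}

Let $M$ be a closed connected manifold. As in \cite{AG}, a metric on $M$ is called \emph{structured} if the universal covering $\witi M$ is spin and has a non-zero parallel spinor. Structured metrics are Ricci-flat, and $\Mpara(M)$ denotes the space of all of them.

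Building on \cite{Wa91,No,Kro}, Ammann, Kr\"oncke, Wei\ss{} and Witt \cite{AKWW} proved that the holonomy group does not change, up to conjugacy, along a smooth Ricci-flat family which starts in $\Mpara(M)$. Their method is local and cannot compare different components of $\Mpara(M)$. Global statements are available in special cases. Flat metrics are covered by Bieberbach's theorems, and simply-connected $8$-manifolds by the $\hat A$-genus \cite[Chapter 10]{Jo}. Among hyperk\"ahler manifolds, irreducibility is a homotopy invariant \cite[Lemma 2.6]{Ve}. A parallel question for derived categories is studied in \cite{HN}. We know of no earlier result for general structured metrics.

Here we remove the family altogether. The restricted holonomy group is constant on all of $\Mpara(M)$, and is even a homeomorphism invariant, see Theorem~\ref{thm.res}. The same is true of the full holonomy group unless certain factors occur, see Theorem~\ref{thm.full}. For a large class of manifolds this determines the holonomy of every Ricci-flat metric, see Corollary~\ref{cor.all}. Finally, the full holonomy group is \emph{not} constant on $\Mpara(M)$ in general, see Theorem~\ref{thm.ex}. The reason is that two automorphisms of a Calabi--Yau threefold can be conjugate up to isotopy and yet rotate the holomorphic volume form by different angles, see Proposition~\ref{prop.conj}.

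\section{Structured metrics}\label{sec.str}

\noindent{\bf Conventions.} Manifolds need not be orientable. Cohomology has real coefficients until Section~\ref{sec.ex}. We write $\ph$ for the positive-degree part of the Pontryagin character. It is additive on products and determines the real Pontryagin classes.

\medskip

We start from the following consequence of the splitting theorem \cite{CG} and of Wang's list \cite{Wa89}; compare \cite[Sections 2 and 4]{AKWW}.

\begin{theorem*}[Structure theorem]
If $(M,g)$ is closed and Ricci-flat, then $\witi M$ is isometric to $N_1\times\dots\times N_r\times\R^q$, with each $N_i$ closed, simply-connected and irreducible. The group $\Gamma=\pi_1(M)$ permutes the factors $N_i$. It has a normal subgroup of finite index which acts trivially on $\prod N_i$ and as a lattice of translations on $\R^q$. If $g$ is structured, then each $G_i=\Hol(N_i)$ occurs in Table~\ref{tab}.
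\end{theorem*}

In particular the restricted holonomy group is $\Hol_0(M,g)=G_1\times\dots\times G_r$. We write $\Gamma_i\subset\Gamma$ for the stabiliser of the $i$-th factor.

\begin{table}[ht]
\begin{tabular}{|l|c|c|c|l|}
\hline
$G$ & $\dim N$ & $|\hat A(N)|$ & $K_G$ & $E$ is spanned by\\
\hline
$\SU(m)$, $m\ge3$ & $2m$ & $1+(-1)^m$ & $\Or(2)$ & $\mathrm{Re}\,\Omega$, $\mathrm{Im}\,\Omega$\\
$\Sp(k)$, $k\ge1$ & $4k$ & $k+1$ & $\SO(3)$ & $\omega_I,\omega_J,\omega_K$\\
$\Gt$ & $7$ & $0$ & $\Or(1)$ & $\varphi$\\
$\Spin(7)$ & $8$ & $1$ & $\{1\}$ & --\\
\hline
\end{tabular}
\medskip
\caption{The irreducible factors. Here $K_G$ is the normaliser of $G$ in the orthogonal group, divided by $G$. It acts faithfully on the space $E$ of parallel forms listed.}\label{tab}
\end{table}

We use three standard facts about a closed simply-connected manifold $N$ whose holonomy is in the table, see \cite[Chapters 6, 7 and 10]{Jo} and \cite[\S23]{GHJ}.
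\begin{enumerate}[(a)]
\item For $\SU(m)$ and $\Sp(k)$, the manifold is K\"ahler with trivial canonical bundle, and the algebra $\bigoplus_pH^{p,0}$ is generated by one element.
\item For $\Sp(k)$, there is a quadratic form $\mathfrak q$ on $H^2$ of signature $(3,b_2-3)$, positive on $E$, with $\int x^{2k}=c\,\mathfrak q(x)^k$ and $\int p_1x^{2k-2}=-c'\mathfrak q(x)^{k-1}$ for constants $c,c'>0$.
\item For $\Gt$ and $\Spin(7)$, let $\varphi$ be the defining form, of degree $\dim N-4$. Then $x\mapsto\int x^2\varphi$ is definite on $H^2$. For $\Spin(7)$ we have $\varphi^2\ne0$ and, in the orientation with $\hat A=1$,
\begin{equation}\label{eq.spin7}
24=-1-b_2+b_3+b_4^+-2b_4^-.
\end{equation}
\end{enumerate}
We call $N$ \emph{thin} if it has holonomy $\Gt$ and $b_3(N)=1$. We know of no thin manifold, but cannot rule them out.

Our main results are as follows.

\begin{theorem}[Invariance of the restricted holonomy group]\label{thm.res}
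Let $(M,g)$ and $(M',g')$ be closed $n$-manifolds with structured metrics. If $M$ and $M'$ are homeomorphic, then $\Hol_0(M,g)$ and $\Hol_0(M',g')$ are conjugate in $\Or(n)$.
\end{theorem}

\begin{theorem}[Invariance of the full holonomy group]\label{thm.full}
Assume in addition that no factor of $(\witi M,\tilde g)$ has holonomy $\SU(m)$ with $m\ge3$, and that at most one is thin. Then $\Hol(M,g)$ and $\Hol(M',g')$ are conjugate in $\Or(n)$. Without these two assumptions, the groups $\Hol(M',g')$ fall into finitely many conjugacy classes for each $M$.
\end{theorem}

\begin{theorem}[Failure of invariance]\label{thm.ex}
For every $n\ge11$ there is a closed $n$-manifold with two structured metrics whose holonomy groups are not conjugate in $\mathrm{GL}(n,\R)$. The first metric has a non-zero parallel spinor for some spin structure. The second has none for any spin structure.
\end{theorem}

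\section{Cohomology of products}

In this section we recover the factors $N_i$ from the cohomology algebra and the class $\ph$. All algebras are real, finite-dimensional and graded commutative, with $R^0=\R$ and $R^1=0$. The ideal of elements of positive degree is denoted by $R^+$. Derivations are homogeneous and satisfy the graded Leibniz rule.

If $D$ is a derivation of degree $0$ of $B\otimes C$ and $(c_\alpha)$ is a homogeneous basis of $C$, then
\begin{equation}\label{eq.der}
D|_B=\sum\nolimits_\alpha c_\alpha D_\alpha ,
\end{equation}
where $D_\alpha$ is a derivation of $B$ of degree $-\deg c_\alpha$. Conversely, every derivation of $B$ extends to $B\otimes C$.

Let $N$ be as in Table~\ref{tab}. If $N$ is thin, then (c) and Poincar\'e duality give $H^*(N)=\Lambda(\varphi)\otimes H^{\rm ev}(N)$, and we put $R(N):=H^{\rm ev}(N)$. This algebra has top degree $4$, and its intersection form on $H^2$ is definite. In all other cases we put $R(N):=H^*(N)$. Thus $R(N)$ always satisfies Poincar\'e duality and contains $\ph(N)$.

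\begin{lemma}\label{lem.der}
Every derivation of $R(N)$ preserves $R(N)^+$.
\end{lemma}

\begin{proof}
Otherwise there are $D$ and $x$ with $Dx=1$. The degree $k$ of $x$ is odd, since for even $k$ the identity $D(x^j)=jx^{j-1}$ contradicts nilpotency. So $k\ge3$, and $D$ vanishes in degrees $2$ and $4$. For a top class $\mu$ we have $0=D(x\mu)=\mu-xD\mu$, whence $D\mu\ne0$.

In the K\"ahler, $\Spin(7)$ and thin cases, $\mu$ is a product of classes of degree $2$ or $4$, a contradiction. In the remaining case $N$ is a $\Gt$-manifold with $b_3\ge2$, and $\mu=\varphi\psi$ with $\psi\in H^4$. Thus $D\varphi\ne0$ and $k=3$. As $H^6=0$, every $y\in H^3$ satisfies $0=D(\varphi y)=D(\varphi)y-\varphi D(y)$. This forces $b_3=1$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem.indec}
There is no decomposition $R(N)=B\otimes C$ with $B^+\ne0$, $C^+\ne0$ and $\ph(N)\in B^++C^+$.
\end{lemma}

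\begin{proof}
Suppose there is one. Both $B$ and $C$ satisfy Poincar\'e duality.

Let $N$ be K\"ahler of complex dimension $m$. This case follows ideas of Blanchard, Meier and Voisin \cite{Bl,Mei,Vo}. A derivation $D$ of negative degree kills the K\"ahler class $\omega$, by nilpotency and $b_1=0$. If $a$ is primitive of degree $j$, then $\omega^{m-j+1}Da=0$, so $Da=0$ by the hard Lefschetz theorem. Hence $D=0$.

By \eqref{eq.der}, the real derivation which acts on $H^{p,q}$ by $i(p-q)$ therefore preserves $B$ and $C$. So both are Hodge substructures. The top class of $B$ has a type $(\beta,\beta)$ with $0<\beta<m$, and that of $C$ has type $(m-\beta,m-\beta)$. By duality $B^{p,0}=0$ for $p>\beta$, and likewise for $C$. It follows that $B^{\beta,0}\otimes C^{m-\beta,0}=H^{m,0}\ne0$. Thus $H^{*,0}=B^{*,0}\otimes C^{*,0}$ needs at least two generators, contrary to (a).

Now let the holonomy be $\Gt$ or $\Spin(7)$. A factor of top degree $2$ would contain a class $0\ne x\in H^2$ with $x^2=0$, contrary to (c). A factor of top degree $3$ would be an exterior algebra $\Lambda(x)$, contrary to Lemma~\ref{lem.der}. There remains the case of $\Spin(7)$ with $B$ and $C$ of top degree $4$.

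Put $b=\dim B^2$ and $c=\dim C^2$. The intersection forms of $B$ and $C$ are definite by (c). Hence $b_2=b+c$, $b_3=0$ and $\{b_4^+,b_4^-\}=\{1+bc,1\}$. Since $\ph(N)$ vanishes in degree $8$, we have $p_1^2=2p_2$. Therefore $\hat A=p_2/576$, and the signature is $p_2/9=64\hat A=64$. So $bc=64$, and \eqref{eq.spin7} gives $b+c=38$. These equations have no integer solution.
\end{proof}

\begin{proposition}[Uniqueness of the factors]\label{prop.uni}
Suppose that
\[
R=\bigotimes\nolimits_iR(N_i)=\bigotimes\nolimits_jR(N_j'),\qquad \sum\nolimits_i\ph(N_i)=\sum\nolimits_j\ph(N_j').
\]
Let $I_i$ and $I_j'$ be the kernels of the projections of $R$ onto $R(N_i)$ and $R(N_j')$. Then there is a bijection $s$ with $I_i=I'_{s(i)}$ for all $i$.
\end{proposition}

\begin{proof}
By \eqref{eq.der} and Lemma~\ref{lem.der}, every derivation of $R$ of degree $0$ preserves the ideals $R(N_l)^+R$. So it preserves $I_i=\sum_{l\ne i}R(N_l)^+R$. Apply this to the derivation which multiplies an element of $R(N_j')$ by its degree and kills the other primed factors. We find that $I_i$ is homogeneous for the multigrading defined by the primed factors.

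Choose multihomogeneous elements of $I_i$ which form a basis of $I_i/R^+I_i$. They generate $I_i$. From $R=R(N_i)\oplus I_i$ we get $I_i\cap(R^+)^2=R^+I_i$, so none of them lies in $(R^+)^2$. Each of them therefore lies in a single factor $R(N_j')$. Consequently
\[
R(N_i)=R/I_i=\bigotimes\nolimits_j R(N_j')/\bigl(I_i\cap R(N_j')\bigr),
\]
and $\ph(N_i)$ is a sum of elements of these factors. By Lemma~\ref{lem.indec} exactly one factor, say the one with $j=s(i)$, is different from $\R$. This means $I'_{s(i)}\subset I_i$.

By symmetry there is a map $s'$ with $I_{s'(j)}\subset I'_j$. There are no inclusions among the $I_i$, nor among the $I_j'$. Hence $s'=s^{-1}$ and $I_i=I'_{s(i)}$.
\end{proof}

\section{Invariance of the restricted holonomy group}

Fix a homeomorphism $M\to M'$ and a lift to the universal coverings. We use them to identify the fundamental groups, and to identify $\mathcal H:=H^*(\witi M)$ equivariantly with $H^*(\witi M')$. Rational Pontryagin classes are homeomorphism invariants \cite{Nov}, so $\ph(\witi M)=\ph(\witi M')$. Theorem~\ref{thm.res} is contained in the following statement.

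\begin{proposition}[Matching the factors]\label{prop.match}
The factors of $\witi M'$ can be numbered so that the following hold.
\begin{enumerate}[(i)]
\item $r=r'$, and $\Gamma$ acts on $\{1,\dots,r\}$ in the same way for $g$ and $g'$.
\item There are $\Gamma_i$-equivariant algebra isomorphisms $R(N_i')\to R(N_i)$ which preserve $\ph$.
\item $G_i=G_i'$, and $N_i$ is thin if and only if $N_i'$ is.
\item The sums $V$ and $V'$ of the lines $H^3$ of the thin factors of $\witi M$ and $\witi M'$ are isomorphic $\Gamma$-modules.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=\bigotimes R(N_i)$ and $R'=\bigotimes R(N_j')$. Then $\mathcal H=\Lambda(V)\otimes R=\Lambda(V')\otimes R'$, and $V,V',R,R'$ are $\Gamma$-invariant.

A derivation of $\mathcal H$ of degree $-3$ vanishes on each $R(N_i)^3$. This follows from Lemma~\ref{lem.der} after composing with the projection onto $R(N_i)$. On the other hand, every linear form on $V$ extends to such a derivation. So $R^3$ is the common kernel in $\mathcal H^3$ of these derivations, and so is $(R')^3$. Thus $V$ and $V'$ are complements of the same subspace, which proves (iv).

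It also follows that $V$ and $R'$ generate $\mathcal H$. The map $R'\to\mathcal H/V\mathcal H=R$ is therefore onto, and hence bijective for dimension reasons. It is equivariant, and it preserves $\ph\in R\cap R'$. We use it to identify $R'$ with $R$. By Proposition~\ref{prop.uni} we can arrange that $I_i=I_i'$. As $\Gamma$ permutes these ideals in the way it permutes the factors, we obtain (i) and (ii).

To prove (iii), let $d$ be the top degree of $R(N_i)$. If $d=4$, then $N_i$ is either a K3 surface or thin, according to whether the intersection form is indefinite or not. If $4\nmid d$, then $d$ determines $G_i$.

If $d=4k\ge8$, then by Table~\ref{tab} it suffices to compare the non-zero integers $|\hat A(N_i)|$ and $|\hat A(N_i')|$. The isomorphism in (ii) is induced by the continuous map $N_i\to\witi M\to\witi M'\to N_i'$. As it preserves $\ph$, the number $\hat A(N_i)$ is an integer multiple of $\hat A(N_i')$. Taking the product over all such $i$ gives $\prod|\hat A(N_i')|\le\prod|\hat A(N_i)|$. The reverse inequality holds by symmetry. So $|\hat A(N_i)|=|\hat A(N_i')|$ for each such $i$.
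\end{proof}

\section{Invariance of the full holonomy group}

\begin{proof}[Proof of Theorem~\ref{thm.full}]
By Proposition~\ref{prop.match} we may choose frames in which both restricted holonomy groups are the same subgroup $H_0=\prod G_i$ of $\Or(n)$. Let $\mathcal N$ be its normaliser. Then
\[
\mathcal N/H_0=\Or(q)\times\prod\nolimits_G\bigl(K_G^{r_G}\rtimes S_{r_G}\bigr),
\]
where $r_G$ is the number of factors with holonomy $G$. A deck transformation $\gamma$ takes the holonomy bundle $P$ of $\witi M$ to $P\cdot\rho(\gamma)$. This defines a homomorphism $\rho\colon\Gamma\to\mathcal N/H_0$, and $\Hol(M,g)$ is the preimage of $\rho(\Gamma)$ in $\mathcal N$.

A homomorphism into $K^l\rtimes S_l$ is an action on $l$ copies of $K$ which commutes with right multiplication. Up to conjugacy it is determined by the action on the $l$ copies and by the conjugacy classes of the homomorphisms from the stabilisers to $K$. So $\rho$ is determined up to conjugacy by three pieces of data:
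\begin{itemize}
\item the linear representation of $\Gamma$ on $\R^q$;
\item the action of $\Gamma$ on $\{1,\dots,r\}$;
\item the homomorphisms $\rho_i\colon\Gamma_i\to K_{G_i}$ given by the action on the spaces $E_i$ of Table~\ref{tab}.
\end{itemize}
We compare these for $g$ and $g'$. The permutation actions agree by Proposition~\ref{prop.match}. Let $L\subset\Gamma$ be the intersection of the two lattices provided by the structure theorem. Both representations on $\R^q$ are isomorphic to the conjugation action on $L\otimes\R$, so they are conjugate in $\Or(q)$.

For $G_i=\Spin(7)$ there is nothing to compare. For $G_i=\Gt$, the map $\rho_i$ is the orientation character of $N_i$. If $N_i$ is not thin, this is the action on the top degree of $R(N_i)$. If $N_i$ is the only thin factor, it is the action on $V$. In both cases $\rho_i=\rho_i'$.

For $G_i=\Sp(k)$, fact (b) gives $x^{2k}=-(c/c')\,\mathfrak q(x)\,p_1x^{2k-2}$. Thus $R(N_i)$ and $p_1$ determine $\mathfrak q$ up to a positive factor, and $\mathfrak q$ is $\Gamma_i$-invariant. Hence $E_i$ and $E_i'$ are invariant maximal positive subspaces for the same form. Orthogonal projection is an equivariant isomorphism between them. So $\rho_i$ and $\rho_i'$ are conjugate in $\Or(3)=\SO(3)\times\{\pm1\}$, and therefore in $\SO(3)$. This proves the first assertion.

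For $G_i=\SU(m)$, the module $E_i'$ is a submodule of $R(N_i)$, on which $\Gamma_i$ acts through a finite group. For a thin factor, $\rho_i'$ is a homomorphism from the finitely generated group $\Gamma_i$ to $\{\pm1\}$. Either way there are only finitely many possibilities for $\rho_i'$ up to conjugacy.
\end{proof}

\section{Applications}

When the $\hat A$-genus of the compact part does not vanish, only one of the two metrics has to be structured.

\begin{corollary}\label{cor.all}
Let $g\in\Mpara(M)$, and let each $G_i$ be of the form $\Sp(k)$, $\SU(2k)$ or $\Spin(7)$. Then every Ricci-flat metric $g'$ on a closed manifold homeomorphic to $M$ has the same restricted holonomy group as $g$, up to conjugacy. If only $\Sp(k)$ and $\Spin(7)$ occur, the same holds for the full holonomy group.
\end{corollary}

\begin{proof}
The compact parts $N$ and $N'$ of the two universal coverings are homotopy equivalent by a map which preserves $\ph$. So $N'$ is spin and $\hat A(N')=\pm\hat A(N)\ne0$. By the index theorem and the Lichnerowicz formula, $N'$ has a parallel spinor. Now apply Theorems~\ref{thm.res} and~\ref{thm.full}.
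\end{proof}

\begin{corollary}\label{cor.six}
In dimension $n\le6$, the full holonomy group of a structured metric is a homeomorphism invariant.
\end{corollary}

\begin{proof}
Theorem~\ref{thm.full} applies unless $\witi M$ is a Calabi--Yau threefold. In that case, a holomorphic deck transformation preserves $\Omega$ by the holomorphic Lefschetz formula. The other deck transformations are antiholomorphic and reverse the orientation. So $\rho(\Gamma)\subset\Or(2)$ is trivial if $M$ is orientable, and is generated by a reflection otherwise.
\end{proof}

\section{Failure of invariance}\label{sec.ex}

From now on homology has integer coefficients. Let $\mathcal P$ be the space of octic forms in $x_0,\dots,x_3$. Let $\U\subset\mathcal P$ be the connected open set of forms which define a smooth surface. For $f\in\U$, the double covering
\[
X=X_f=\{w^2=f(x)\}\longrightarrow\CP^3
\]
is a simply-connected Calabi--Yau threefold. Its homology is torsion-free, $H^2(X)$ is generated by the hyperplane class $z$, we have $z^3=2$, and $H:=H_3(X)$ has rank $300$, see e.g.\ \cite{Di}. Whitehead's exact sequence gives
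\[
0\to\Z/2\to\pi_3(X)\to H\to0.
\]
We write $\lambda$ for the intersection form on $H$ and for its pull-back to $\pi_3(X)$. The covering involution is denoted by $\iota$. The $X_f$ form a fibre bundle over $\U$, with monodromy homomorphism $\pi_1(\U,f)\to\pi_0\Diff(X)$.

Put $\zeta=e^{\pi i/4}$. Our example is the smooth octic
\[
f=x_0^7x_1+x_1^7x_2+x_2^7x_3+x_3^7x_0,\qquad
\gamma(x_0,x_1,x_2,x_3,w)=(x_0,ix_1,-x_2,-ix_3,\zeta w).
\]
The substitution multiplies $f$ by $i$, so $\gamma$ is an automorphism of $X$, and $\gamma^4=\iota$. The holomorphic volume form is $\Omega=w^{-1}\sum_j(-1)^jx_j\,dx_0\cdots\widehat{dx_j}\cdots dx_3$. Hence $\gamma^*\Omega=\zeta^3\Omega$ and $(\gamma^5)^*\Omega=\zeta^7\Omega$.

\begin{proposition}\label{prop.conj}
The automorphisms $\gamma$ and $\gamma^5$ are conjugate in $\pi_0\Diff(X)$.
\end{proposition}

We first conjugate the two maps on homology, then realise the conjugating element by monodromy, and finally remove the remaining discrepancy by surgery. The last step is an instance of Kreck's method \cite{Kre}. It is modelled on the work of Kreck and Su \cite{KS}, who computed $\pi_0\Diff(X)$ for such manifolds. The use of $\pi_3$ and of the stable tangent bundle to study monodromy follows Randal-Williams \cite{RW}. We shall quote two results.

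\begin{theorem*}[Janssen {\cite[Theorem 2.5]{Ja}}]
Let $(L,\lambda)$ be a skew-symmetric lattice, and let $\Delta\subset L$ be a generating set containing two elements with product $1$. Suppose that $\Delta$ is a single orbit of the group generated by the transvections along its elements. Then this group contains every isometry which acts trivially on $\mathrm{Hom}(L,\Z)/\lambda(2L,\cdot)$. In particular it contains $b\mapsto b+2\lambda(b,v)v$ for every $v\in L$.
\end{theorem*}

\begin{theorem*}[Meyer \cite{Mey}]
Consider an oriented $X$-bundle over a pair of pants, with monodromies $A,A'\in\Sp(H)$ around two of the boundary circles. The signature of the total space depends only on the pair $(A,A')$, up to simultaneous conjugation in $\Sp(H)$. It vanishes if $A$, $A'$ or $AA'$ is the identity.
\end{theorem*}

\begin{lemma}\label{lem.mon}
The involution $\iota$ acts by $-1$ on $\pi_3(X)$. For every $v\in\pi_3(X)$, the map $b\mapsto b+2\lambda(b,v)v$ is induced by the monodromy of a loop in $\U$.
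\end{lemma}

\begin{proof}
Both claims are preserved by transport along paths in $\U$, so we may use the Fermat octic. The open set $F=\{x_0\ne0\}\subset X$ is the Milnor fibre of $w^2-x_1^8-x_2^8-x_3^8$. It is $2$-connected, and its complement $Z$ is a smooth simply-connected surface. As $H_3(X,F)\cong H_1(Z)=0$, the group $\pi_3(X)$ is generated by $\Z/2$ and the image of $\pi_3(F)=H_3(F)$. Every diffeomorphism fixes the subgroup $\Z/2$.

Up to equivariant homotopy, $F$ is a suspension whose two poles are exchanged by $\iota$. Hence $\iota_*=-1$.

Next consider the octics $x_1^8+x_2^8+x_3^8+x_0^7\,l(x_1,x_2,x_3)+t\,x_0^8$, where $l$ is a fixed small generic linear form and $t\in\C$. They all have the same divisor $Z$. Loops in $t$ which stay in $\U$ induce the whole monodromy group of the singularity on $H_3(F)$. The vanishing cycles satisfy the hypotheses of Janssen's theorem, see \cite{AGV,Ja}. This gives the second claim, because $2v$ depends only on the image of $v$ in $H$.
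\end{proof}

\begin{lemma}\label{lem.lat}
There is a loop $m$ in $\U$ whose monodromy $\phi$ satisfies $(\phi\gamma\phi^{-1})_*=\gamma^5_*$ on $\pi_3(X)$.
\end{lemma}

\begin{proof}
Let $A=\gamma_*$ on $H$. Since $A^4=-1$, the group $H$ is a free module of rank $75$ over the principal ideal domain $\Z[\zeta]$, with $\zeta$ acting as $A$. The formula
\[
h(a,b)=\zeta^2\sum_{j=0}^3\lambda(a,A^jb)\,\zeta^j
\]
defines a Hermitian form on this module. It is unimodular because $\lambda$ is.

\emph{Step 1: signatures.} The two real places of $\Q(\sqrt2)$ correspond to the embeddings $\zeta\mapsto\pm\zeta$, and both send $\zeta^2$ to $i$. At these places $h$ becomes the form $4i\lambda(a,\bar b)$ on the eigenspaces of $A$ for $\zeta$ and $\zeta^5$.

By \cite{St}, taking residues identifies $H^{2,1}(X)$ with the degree $8$ part of $\C[x]/(\partial f)$. Give $x_j$ the weight $j\in\Z/4$. Then $\gamma^*$ acts on the part of weight $a$ by $\zeta^{2a+1}$. There are $43,40,42,40$ octic monomials of weights $0,1,2,3$. The sixteen independent relations $x_j\partial_lf$ comprise four of each weight. So $\zeta,\zeta^3,\zeta^5,\zeta^7$ have multiplicities $39,36,38,36$ on $H^{2,1}$.

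The numbers $(h^{3,0},h^{2,1},h^{1,2},h^{0,3})$ are therefore $(0,39,36,0)$ for the $\zeta$-eigenspace of $\gamma^*$, and $(0,38,36,1)$ for the $\zeta^5$-eigenspace. Poincar\'e duality identifies $A$ with $(\gamma^*)^{-1}$, which replaces these two spaces by their conjugates. By the Hodge--Riemann relations, $h$ has signature $(39,36)$ at both places, up to a common sign.

\emph{Step 2: diagonalisation.} Call a vector $a$ \emph{odd} if $h(a,a)\notin\sqrt2\,\Z[\sqrt2]$. Odd vectors exist in $H$, since $h$ reduces modulo $1-\zeta$ to a non-degenerate symmetric form of odd rank over $\mathbb F_2$. Consider any unimodular Hermitian lattice of rank $\ge3$ which contains an odd vector and has the same indefinite signature at both places. We claim that it has an orthogonal basis with squares $\pm1$. The argument is the usual one over $\Z$ \cite[Chapter V]{Se}.

By the Hasse--Minkowski theorem there is a primitive isotropic vector $e$. Choose $e'$ with $h(e,e')=1$. If $e'$ is not odd, add to it an odd vector orthogonal to $e$ and $e'$. The traces from $\Z[\zeta]$ fill $\sqrt2\,\Z[\sqrt2]$, so after adding a multiple of $e$ we have $h(e',e')=1$. Then $e'$ and $e-e'$ are orthogonal, with squares $1$ and $-1$. Let $L'$ be their orthogonal complement.

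If $L'$ has rank $1$, its form is given by a unit of $\Z[\sqrt2]$ with the same sign at both places. Such a unit is $\pm$ a square, and we are done. Otherwise, adjoin to $L'$ one of $e'$ and $e-e'$ so that the result is indefinite, and use induction.

\emph{Step 3: the conjugation.} Let $(e_j)$ be such a basis of $H$. By the definition of $h$, the lattice $(H,\lambda)$ is the orthogonal sum of the unimodular planes $\Pi_j=\langle e_j,A^2e_j\rangle$ and $A\Pi_j$. Let $S$ be $+1$ on every $\Pi_j$ and $-1$ on every $A\Pi_j$. Then $SAS^{-1}=-A$ and $S\equiv1\bmod2$. The identity
\[
\begin{pmatrix}1&2\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-2&1\end{pmatrix}=-\begin{pmatrix}3&-2\\2&-1\end{pmatrix}
\]
shows that $S$ lies in the group generated by the maps $b\mapsto b+2\lambda(b,v)v$.

Choose a splitting $\pi_3(X)=H\oplus\Z/2$. By Lemma~\ref{lem.mon}, some monodromy $\phi$ acts as $S\oplus1$. Write $\gamma_*(a,t)=(Aa,t+\epsilon(a))$. As $S\equiv1\bmod 2$, we obtain
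\[
(\phi\gamma\phi^{-1})_*(a,t)=(-Aa,t+\epsilon(a))=(\iota\gamma)_*(a,t).\qedhere
\]
\end{proof}

Given a loop $\ell$ in $\U$, extend it to a generic smooth map $D^2\to\mathcal P$, $t\mapsto f_t$. The equation $w^2=f_t(x)$ then cuts out a compact oriented $8$-manifold $W_\ell$ transversally in the product of $D^2$ with the total space of $\mathcal O(4)\to\CP^3$. Its boundary is the mapping torus of the monodromy of $\ell$. Its stable tangent bundle is pulled back from the virtual bundle
\[
\xi=\mathcal O(1)^{\oplus4}+\mathcal O(4)-\mathcal O(8)\quad\text{on }\CP^\infty,\qquad w_2(\xi)=0,\quad p_1(\xi)=-44z^2.
\]
Let $\sigma(\ell)$ be the signature of $W_\ell$. Two choices for the same free homotopy class of loops glue to a closed manifold. Its Pontryagin classes are polynomials in $z$, and $z^4=0$, so its signature vanishes. By Novikov additivity, $\sigma(\ell)$ depends only on the free homotopy class, and $\sigma(\ell^{-1})=-\sigma(\ell)$. Moreover
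\begin{equation}\label{eq.cocycle}
\sigma(\ell\ell')=\sigma(\ell)+\sigma(\ell')+\tau(A,A'),
\end{equation}
where $A,A'\in\Sp(H)$ are the monodromies and $\tau$ is, up to sign, the signature in Meyer's theorem.

\begin{lemma}[Isotopy criterion]\label{lem.iso}
Let $\kappa$ be the monodromy of a loop $\ell$ in $\U$. If $\kappa$ acts trivially on $\pi_3(X)$ and $32$ divides $\sigma(\ell)$, then $\kappa$ is isotopic to the identity.
\end{lemma}

\begin{proof}
Let $T$ be the mapping torus of $\kappa$. Since $\kappa$ acts trivially on homology, $H_*(T)$ is torsion-free. For $a\in\pi_3(X)$, a homotopy from $\kappa\circ a$ to $a$ gives a map $S^3\times S^1\to T$, and $z$ pulls back to zero under it. So the Wang sequence yields
\[
H_4(T)=\Z e\oplus U_0,\qquad U_0\cong H,\qquad z^2|_{U_0}=0,\qquad z^2(e)=2,
\]
where $e$ generates $H_4(X)$.

\emph{Step 1: invariants.} Call a compact spin $8$-manifold $W$ with a class $z\in H^2(W)$ \emph{reduced} if $\pi_1(W)=0$, $z\colon H_2(W)\to\Z$ is bijective and $H_3(W)=0$. Let $W$ be reduced, with $\partial W=T$ and with $z$ extending the given class.

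Then $H_5(W,T)\cong H^3(W)=0$, so $H_4(T)$ injects into $H_4(W)$. As $H_3(T)$ is torsion-free, the intersection form makes $\Lambda=H_4(W)/H_4(T)$ a unimodular lattice. Let $\sigma$ be its signature. The class $\frac12p_1+22z^2$ vanishes on $H_4(T)$, so it is given by the product with a vector $u\in\Lambda$. This vector is characteristic, because $\frac12p_1$ reduces to the fourth Wu class. Similarly $z^2\bmod2$ is given by a vector $v\in\Lambda$, unique modulo $2\Lambda$.

Surgery below the middle dimension \cite[Theorem 1.2]{Wall} makes the map $W_\ell\to\CP^\infty$ $4$-connected. It does not change the boundary or the signature, and the stable tangent bundle remains the pull-back of $\xi$. We thus obtain a reduced $W$ with $u=0$ and $32\mid\sigma$. In particular $v^2$ is even.

\emph{Step 2: adjusting the invariants.} We may form the connected sum with a closed $3$-connected manifold. We may also form the sum with a closed reduced manifold along $2$-spheres which generate $H_2$; their normal bundles are trivial. Both operations keep $W$ reduced and add an orthogonal summand to $(\Lambda,u,v)$. We use the following summands:
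\[
\begin{array}{l|ccc}
&\sigma&u^2&v^2\\\hline
\text{the quadric in }\CP^5&2&1058&2\\
\pm\HP^2&\pm1&\pm1&0\\
\pm Y_0&\pm224&0&0
\end{array}
\]
For the quadric, $p_1=2z^2$ and $z^4=2$. The manifold $Y_0$ is $3$-connected and almost parallelisable; it is obtained by closing up $28$ copies of the $E_8$-plumbing \cite{KM}.

Adding $j$ quadrics changes the integer $(u^2-\sigma)/32$ by $33j$ and the integer $v^2/2$ by $j$. So for suitable $j$ we have $224\mid u^2-\sigma$ and $4\mid v^2$. With copies of $\pm Y_0$ and $\pm\HP^2$ we then reach $u^2=\sigma=0$. Adding $\HP^2\#(-\HP^2)$ makes $u$ primitive. Finally we add $S^4\times S^4$. Now $\Lambda=\Lambda_1\oplus\langle a,b\rangle$ with $u,v\in\Lambda_1$, $a^2=b^2=0$ and $a\cdot b=1$.

We claim that $v$ can be changed modulo $2\Lambda$ so that $u\cdot v=v^2=0$. This is clear if $v\in\Z u+2\Lambda$, so assume otherwise. Since $u\cdot v\equiv v^2$ is even and $u$ is primitive, we can achieve $u\cdot v=0$. By assumption there is $y\in\Lambda_1$ with $u\cdot y=0$ and $v\cdot y$ odd. Then $y^2$ is even, so $(v+2y)^2\equiv v^2+4\bmod8$. We may thus assume $v^2=8l$, and $v+2a-2lb$ is the required vector.

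A unimodular lattice of signature $0$ is hyperbolic over $\Q$. By Witt's theorem, $u$ and $v$ therefore lie in an isotropic direct summand of $\Lambda$ of half rank. Lift a basis of this summand to $H_4(W)$. The class $z^2$ is even on the lifts, so we can make it vanish by adding multiples of $e$. Together with $U_0$, the lifts span a subgroup $U\subset H_4(W)$ on which $z^2$, $p_1$ and the intersection form vanish. It embeds in $H_4(W)/\Z e$ as a direct summand of rank $300+\frac12\operatorname{rk}\Lambda$.

\emph{Step 3: surgery.} Write $T=T_0\cup T_1$ with $T_i\cong X\times[0,1]$. The groups $H_*(W,T_i)$ vanish below degree $4$. By duality they are free and concentrated in degree $4$, and the intersection pairing between $H_4(W,T_0)$ and $H_4(W,T_1)$ is perfect. The exact sequence
\[
0\to H_4(W)/\Z e\to H_4(W,T_i)\to H\to0
\]
shows that $U$ is a direct summand of half rank in both groups.

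By Whitehead's sequence, the image of $\pi_4(W)$ in $H_4(W)$ is the kernel of $z^2$. So the Whitney trick represents a basis of $U$ by disjoint embedded $4$-spheres. Their normal bundles have $p_1=0$ and Euler number $0$, and hence are trivial.

Remove tubular neighbourhoods of these spheres to get $W^\circ$. Intersection with the spheres maps $H_4(W,T_0)$ onto $H_4(W,W^\circ)$. Hence $H_k(W^\circ,T_0)=0$ for $k\le3$, and $H_4(W^\circ,T_0)=U^\perp=U$. Completing the surgeries kills this group. The resulting simply-connected manifold $W'$ has $H_k(W',T_0)=0$ for $k\le4$, and the same holds for $T_1$. By duality these groups vanish for all $k$.

So $W'$ is a relative $h$-cobordism between $T_0$ and $T_1$. By the $h$-cobordism theorem, $\kappa$ is pseudo-isotopic to the identity. By Cerf's theorem \cite{Ce}, it is isotopic to the identity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.conj}]
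Let $g_t=\operatorname{diag}(1,e^{\pi it/2},e^{\pi it},e^{3\pi it/2})$ for $t\in[0,1]$. The loop $\ell_0(t)=e^{\pi it/2}f\circ g_t^{-1}$ has monodromy $\gamma$, as one sees from the maps $(x,w)\mapsto(g_tx,e^{\pi it/4}w)$. The loop $c(t)=e^{2\pi it}f$ has monodromy $\iota$. It is central in $\pi_1(\U)$, being an orbit of a circle action. So $\ell_1=c\,\ell_0$ has monodromy $\gamma^5$.

With $m$ as in Lemma~\ref{lem.lat}, the loop $\ell=m\ell_0m^{-1}\ell_1^{-1}$ has monodromy $\phi\gamma\phi^{-1}\gamma^{-5}$, which is trivial on $\pi_3(X)$. By \eqref{eq.cocycle} and Meyer's theorem, $\sigma(\ell)=\sigma(\ell_0)-\sigma(\ell_1)$.

The monodromies $A_0$ and $A_1$ of $\ell_0$ and $\ell_1$ are conjugate in $\Sp(H)$. Hence
\[
\sigma(\ell_j^8)-8\sigma(\ell_j)=\sum_{k=1}^7\tau(A_j^k,A_j)
\]
is the same for $j=0$ and $j=1$. Furthermore $\ell_1^8=(c^2)^4\ell_0^8$, and $c^2$ has trivial monodromy. So $\sigma(\ell_1^8)=\sigma(\ell_0^8)+4\sigma(c^2)$. It follows that $\sigma(\ell)=-\frac12\sigma(c^2)$.

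To compute $\sigma(c^2)$, let $\overline W$ be the double covering of $\CP^1\times\CP^3$ branched along a smooth divisor $t^2f+tf_1+f_0=0$ of bidegree $(2,8)$. It is the union of $W_{c^2}$ and $X\times D^2$, so its signature is $\sigma(c^2)$. Let $y$ be the hyperplane class of $\CP^1$ and put $\eta=y+4z$. The total Pontryagin class of $\overline W$ is $(1+z^2)^4(1+\eta^2)/(1+4\eta^2)$. On $\overline W$ we have $z^4=0$, $z^2\eta^2=16$ and $\eta^4=512$. Therefore
\[
p_1^2=(4z^2-3\eta^2)^2=4224,\qquad p_2=12\eta^4-12z^2\eta^2=5952 .
\]
The signature is $(7p_2-p_1^2)/45=832$. Thus $\sigma(\ell)=-416=-13\cdot32$, and Lemma~\ref{lem.iso} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ex}]
Let $Y$ be the elliptic K3 surface with Weierstrass equation $y^2=x^3+x+t^8$. Its automorphism $\beta\colon t\mapsto\zeta^5t$ has order $8$ and multiplies $\Omega_Y=dt\wedge dx/y$ by $\zeta^5$. Equip $X$ and $Y$ with Yau's Ricci-flat metrics in K\"ahler classes invariant under $\gamma$ and $\beta$. By uniqueness of these metrics, $\gamma$ and $\beta$ are isometries. For $k=1,5$ let
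\[
M_k=(X\times Y\times\R)/\Z,\qquad\text{where }1\in\Z\text{ acts by }(p,p',s)\mapsto(\gamma^kp,\beta p',s+1).
\]
These are closed $11$-manifolds with structured metrics, of restricted holonomy $\SU(3)\times\SU(2)$. By Proposition~\ref{prop.conj}, the two mapping tori $M_1$ and $M_5$ are diffeomorphic.

The generator of $\Z$ multiplies $\Omega$ by $a=\zeta^{3k}$ and $\Omega_Y$ by $b=\zeta^5$. A basis of the complex parallel forms on $X\times Y\times\R$ is given by the products of one element from each of the sets
\[
\{1,\omega_X,\omega_X^2,\omega_X^3,\Omega,\bar\Omega\},\qquad\{1,\omega_Y,\omega_Y^2,\Omega_Y,\bar\Omega_Y\},\qquad\{1,ds\}.
\]
For $k=1$ we have $ab=1$, and $28$ of these products are invariant. For $k=5$ we have $ab=-1$ and $a\bar b=i$, and only $24$ are invariant. So the two holonomy groups have spaces of invariant forms of different dimensions, and they are not conjugate.

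The holonomy group of $M_1$ lies in $\SU(5)$, so $M_1$ has a parallel spinor for a suitable spin structure. Any lift of the generator acts on the parallel spinors of the universal covering with eigenvalues whose squares are of the form $a^{\pm1}b^{\pm1}$. For $k=5$ none of these numbers is $1$, so $M_5$ has no parallel spinor.

For $n>11$, take the product with a flat torus. Both arguments carry over.
\end{proof}

\begin{remark}
Two cases remain open. We do not know whether the conclusion of Theorem~\ref{thm.ex} holds for $7\le n\le10$; it fails for $n\le6$ by Corollary~\ref{cor.six}. Nor do we know whether the assumption on thin factors in Theorem~\ref{thm.full} is needed.
\end{remark}

\end{document}
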